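# A short proof of the Carpentier–Kim theorem on iterative hard thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier and Kim proved that iterative hard thresholding with decreasing thresholds recovers a low-rank matrix from noisy linear measurements at the optimal rate in operator norm. They also showed that it never overestimates the rank, and bounded its error in every Schatten norm. We give a self-contained proof of about one page. The noise is controlled by testing it against one random pair of complex unit vectors, and the algorithm by one induction in operator norm. The proof uses no chaining, nets, covering numbers or singular value perturbation theorem.

## 1. The theorem

### Setting

For complex $d\times d$ matrices put $\langle A,A'\rangle=\operatorname{tr}(A^*A')$. We write $\|A\|$ for the operator norm, $\|A\|_F$ for the Frobenius norm, and $\|A\|_{S_p}=(\sum_j s_j(A)^p)^{1/p}$, where $s_1(A)\ge s_2(A)\ge\cdots$ are the singular values. The Euclidean norm of a vector is $|x|$.

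The design matrices $X^1,\dots,X^n$ are fixed, and we observe
$$Y=\mathbb X(\Theta)+\epsilon,\qquad \mathbb X(A)=\big(\langle X^i,A\rangle\big)_{i\le n},\qquad \epsilon\sim\mathcal N(0,I_n).$$
The adjoint of $\mathbb X$ is $\mathbb X^*(y)=\sum_i y_iX^i$. For an integer $K\ge1$ and some $c>0$, we assume the restricted isometry property
$$\Big|\tfrac1n|\mathbb X(A)|^2-\|A\|_F^2\Big|\le c\,\|A\|_F^2\qquad\text{whenever }\operatorname{rank}A\le K+1.\tag{RIP}$$

Let $H_T(M)$ be the matrix obtained from $M$ by setting all singular values smaller than $T$ to zero. Given $B,\rho,\tau>0$, the estimator of Carpentier and Kim [1] starts from $\hat\Theta_0=0$ and $T_0=B$, and iterates
$$T_r=\rho T_{r-1}+\tau,\qquad M_r=\hat\Theta_{r-1}+\tfrac1n\mathbb X^*\big(Y-\mathbb X(\hat\Theta_{r-1})\big),\qquad \hat\Theta_r=H_{T_r}(M_r).$$
(The displayed update in [1] has misplaced transposes. The one above is the update analysed in their proof.)

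### Statement

**Theorem 1.** *Assume (RIP) and $2c\sqrt K\le\rho<1$. With probability at least $1-4^de^{-n\tau^2/24}$, the following holds simultaneously for all $k\le K/2$, all $\Theta$ with $\operatorname{rank}\Theta\le k$ and $\|\Theta\|\le B$, all $r\ge0$ and all $p>0$:*
$$\operatorname{rank}\hat\Theta_r\le k,\qquad \|\hat\Theta_r-\Theta\|\le 2T_r,\qquad \|\hat\Theta_r-\Theta\|_{S_p}\le 2(2k)^{1/p}\,T_r .$$

The main theorem of [1] is the following special case.

**Corollary 2** ([1, Theorem 3.1]). *Suppose the inequality in (RIP) holds up to rank $2K$, and $c\sqrt K<1/4$. Let $0<\delta\le1/2$ and $C\ge9$, and take*
$$\rho=4c\sqrt K,\qquad \tau=C\sqrt{\frac{d\log(1/\delta)}n},\qquad r\ge\frac{\log(B\sqrt n)}{\log(1/\rho)},\qquad C_1=\frac{4C}{1-\rho}.$$
*With probability larger than $1-\delta$, for all $k\le K/2$, all $\Theta$ with $\operatorname{rank}\Theta\le k$ and $\|\Theta\|_F\le B$, and all $p>0$, we have $\operatorname{rank}\hat\Theta_r\le k$ and*
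$$\|\hat\Theta_r-\Theta\|\le C_1\sqrt{\frac{d\log(1/\delta)}n},\qquad \|\hat\Theta_r-\Theta\|_{S_p}\le C_1(2k)^{1/p}\sqrt{\frac{d\log(1/\delta)}n}.$$

This makes explicit the unspecified constants, the "small probability" $\delta$ and the $O(\log n)$ iteration count of [1]. The dependence on $1/(1-\rho)$ is also present there [1, §3.3].

The statement in [1] writes $k^{1/p}$, absorbing $2^{1/p}$ into the constant. Its proof gives $(2k)^{1/p}$, as ours does. For $p\ge1$, absorbing this factor at most doubles $C_1$. For $p<1$ it makes the constant depend on $p$, and the appendix shows that this dependence is unavoidable.

## 2. Previous proofs and what is new

The only proof of Corollary 2 that I know of is the original one [1, §5]. It has two parts.

- **The noise** is bounded by chaining over an infinite sequence of nets of rank-one matrices. The sizes of these nets come from a covering lemma of Candès and Plan [2].
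- **The iteration** is analysed by an induction that alternates between the Frobenius norm and entrywise norms in all orthonormal bases. It uses separate lemmas on polarization and on the min–max principle for singular values.

Other published results can be used to shorten this proof. Candès and Plan [2, Lemma 1.1] bound the same noise matrix, in the real case, by a standard covering argument. They also treat one thresholding step for the identity design by the triangle inequality [2, §2.2]. Inequality (3) below is the "spectral-to-spectral" isometry property, stated for symmetric matrices by Stöger and Soltanolkotabi [3, §7.2]. The shortest proof I can assemble from the literature therefore combines a net argument, (3) and Weyl's inequality.

Xia [4] proved related operator and Schatten norm bounds for the matrix Lasso and the Dantzig selector. These are different estimators, so his results do not give Corollary 2.

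**What is new** is a proof that needs no discretization. A net argument must construct a net, bound its size by volume, show that the net approximates the norm, and take a union bound. We replace these four steps by Fubini's theorem and one exact probability: a uniform unit vector $v\in\mathbb C^d$ satisfies $|v_1|^2\ge\frac12$ with probability $2^{1-d}$. Over $\mathbb C$ this is a one-line computation, so we use complex test vectors even for real data.

The deterministic part keeps the inductive strategy of [1]. It runs in a single norm, and it obtains the rank bound from injectivity instead of a min–max principle.

Testing a matrix norm on a random vector is an old idea, used by Dixon [5] and by Sankar, Spielman and Teng [6]. I claim no novelty for that principle. For related variational and moment methods, see [7, 8].

## 3. Proof

Put
$$W=\tfrac1n\mathbb X^*(\epsilon),\qquad D=\mathrm{Id}-\tfrac1n\mathbb X^*\mathbb X .$$
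The matrix $W$ does not depend on $\Theta$. The operator $D$ is self-adjoint on the space of matrices, and (RIP) says that $|\langle A,DA\rangle|\le c\|A\|_F^2$ whenever $\operatorname{rank}A\le K+1$. The hypothesis of Theorem 1 gives $c<1/2$.

### Step 1. The noise

We show that
$$\mathbb P(\|W\|\ge\tau)\le4^de^{-n\tau^2/24}.\tag1$$

Let $u,v$ be uniform on the unit sphere of $\mathbb C^d$, independent of each other and of $\epsilon$. We may write $v=g/|g|$ with $g$ a standard complex Gaussian vector. The variables $\xi_j=|g_j|^2$ are independent exponentials of mean one, so
$$\mathbb P\big(|v_1|^2\ge\tfrac12\big)=\mathbb P(\xi_1\ge\xi_2+\dots+\xi_d)=\mathbb E\,e^{-(\xi_2+\dots+\xi_d)}=2^{1-d}.$$

If $A$ is a fixed matrix with $d$ columns and top right singular vector $b$, then $|Av|\ge\|A\|\,|b^*v|$. By unitary invariance, $|Av|\ge\|A\|/\sqrt2$ with probability at least $2^{1-d}$.

Condition on $W$. Apply this fact first to $W$ and $v$, and then to the row $(Wv)^*$ and $u$. We get $|u^*Wv|\ge\|W\|/2$ with conditional probability at least $4^{1-d}$. Hence
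$$4^{1-d}\,\mathbb P(\|W\|\ge\tau)\le\mathbb P\big(|u^*Wv|\ge\tau/2\big).\tag2$$

Now condition on $u,v$ instead, and put $Z=u^*Wv=\frac1n\langle\mathbb X(uv^*),\epsilon\rangle$. Its real and imaginary parts are centred Gaussians. By (RIP), each has variance at most
$$|\mathbb X(uv^*)|^2/n^2\le 3/(2n).$$
If $|Z|\ge\tau/2$, then one of the four variables $\pm\operatorname{Re}Z,\ \pm\operatorname{Im}Z$ is at least $\tau/\sqrt8$. Since $\mathbb P(\mathcal N(0,\sigma^2)\ge s)\le e^{-s^2/(2\sigma^2)}$, the right side of (2) is at most $4e^{-n\tau^2/24}$. This proves (1).

### Step 2. The design

Let $\operatorname{rank}E\le K$, and let $x,y$ be unit vectors. Every matrix in the span of $E$ and $xy^*$ has rank at most $K+1$. The compression of $D$ to this span is self-adjoint, and by (RIP) its eigenvalues lie in $[-c,c]$. Therefore
$$|x^*(DE)y|=|\langle xy^*,DE\rangle|\le c\|E\|_F\le c\sqrt K\,\|E\|.$$
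Taking the supremum over $x,y$ gives
$$\|DE\|\le\tfrac\rho2\|E\|\qquad\text{whenever }\operatorname{rank}E\le K.\tag3$$

### Step 3. The iteration

Work on the event $\|W\|<\tau$, and fix any $k$ and $\Theta$ as in Theorem 1. We show by induction on $r$ that
$$\operatorname{rank}\hat\Theta_r\le k\qquad\text{and}\qquad\|\hat\Theta_r-\Theta\|\le2T_r .\tag4$$
This holds for $r=0$, since $\hat\Theta_0=0$ and $\|\Theta\|\le T_0$.

Suppose it holds for $r-1$. Then $E=\hat\Theta_{r-1}-\Theta$ has rank at most $2k\le K$. Substituting $Y=\mathbb X(\Theta)+\epsilon$ in the definition of $M_r$ gives $M_r-\Theta=DE+W$. By (3),
$$\|M_r-\Theta\|<\rho T_{r-1}+\tau=T_r .\tag5$$
Thresholding moves $M_r$ by at most $T_r$ in operator norm, so $\|\hat\Theta_r-\Theta\|\le2T_r$.

Let $S$ be the span of the right singular vectors of $M_r$ that survive thresholding. Every unit vector $x\in S$ has $|M_rx|\ge T_r$, so $\Theta x\ne0$ by (5). Thus $\Theta$ is injective on $S$, and
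$$\operatorname{rank}\hat\Theta_r=\dim S\le\operatorname{rank}\Theta\le k.$$
This proves (4).

By (4), the matrix $\hat\Theta_r-\Theta$ has at most $2k$ nonzero singular values, each at most $2T_r$. This gives the Schatten bound and, together with (1), proves Theorem 1. ∎

### Proof of Corollary 2

Theorem 1 applies, because $K+1\le2K$ and $\|\Theta\|\le\|\Theta\|_F$. Since $C^2/24>3$ and $\delta\le1/2$, the failure probability is at most
$$4^d\delta^{C^2d/24}<(4\delta^3)^d\le\delta.$$
The choice of $r$ gives $\rho^rB\le n^{-1/2}\le\tau$. Hence
$$2T_r\le2\rho^rB+\frac{2\tau}{1-\rho}\le\frac{4\tau}{1-\rho}=C_1\sqrt{\frac{d\log(1/\delta)}n}.\qquad∎$$

## 4. Remarks

**Real matrices.** Suppose the design and $\Theta$ are real, and (RIP) is assumed only for real matrices. Steps 2 and 3 work unchanged over $\mathbb R$. In Step 1, write $uv^*=A+iA'$ with $A,A'$ real. Both have rank at most $2\le K+1$, and $\|A\|_F^2+\|A'\|_F^2=1$. Thus
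$$|\mathbb X(uv^*)|^2=|\mathbb X(A)|^2+|\mathbb X(A')|^2\le(1+c)n,$$
and the results hold with the same constants.

**Sub-Gaussian noise.** The only property of $\epsilon$ we used is the tail bound for a fixed real linear form. By Chernoff's bound, the results hold verbatim whenever $\mathbb Ee^{\langle a,\epsilon\rangle}\le e^{|a|^2/2}$ for all $a\in\mathbb R^n$. The coordinates need not be independent. In [1, Remark 3.2], the independent sub-Gaussian case is said to follow from a more technical proof based on Talagrand's inequality.

**Dependence on $\delta$.** For any $\delta\in(0,1)$, Theorem 1 holds with probability at least $1-\delta$ if
$$\tau=\sqrt{24\big(d\log4+\log(1/\delta)\big)/n}.$$
With this tuning, the product $d\log(1/\delta)$ in the error bounds improves to the sum $d+\log(1/\delta)$.

## Appendix. The factor $2^{1/p}$ cannot be dropped

This appendix is not used in the proof. It shows that $C_1(2k)^{1/p}$ in Corollary 2 cannot be replaced by $C'k^{1/p}$ with $C'$ independent of $p>0$.

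Take $k=1$, $d\ge2$, $K\ge2$, any real design satisfying the hypotheses, and $B>4\tau/(1-\rho)$. Let $\Theta=Bxy^{\mathsf T}$, where $x,y$ are uniform real unit vectors, independent of each other and of $\epsilon$. On the event $G=\{\|W\|<\tau\}$ we have $\operatorname{rank}\hat\Theta_r\le1$ and $\|\hat\Theta_r-\Theta\|<B$. So $\hat\Theta_r$ has rank exactly one on $G$.

By Bayes' formula, the conditional law of $(x,y)$ given $Y$ has a density with respect to the uniform law. The estimator $\hat\Theta_r$ is a function of $Y$. Hence, almost surely, whenever $\hat\Theta_r$ has rank one, $x$ lies outside its column space and $y$ lies outside its row space. In that case $\hat\Theta_r-\Theta$ has rank two.

By Fubini's theorem there is a fixed $\Theta$ of this form for which, almost surely on $G$,
$$\|\hat\Theta_r-\Theta\|_{S_p}\ge2^{1/p}s_2(\hat\Theta_r-\Theta)\longrightarrow\infty\qquad\text{as }p\to0.$$
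Since $\mathbb P(G)>1/2$, no bound independent of $p$ can hold with probability larger than $1-\delta$.

## References

1. A. Carpentier and A. K. H. Kim, *An iterative hard thresholding estimator for low rank matrix recovery with explicit limiting distribution*, Statistica Sinica 28 (2018), 1371–1393. Numbering follows arXiv:1502.04654.
2. E. J. Candès and Y. Plan, *Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements*, IEEE Trans. Inform. Theory 57 (2011), 2342–2359. Numbering follows arXiv:1001.0339.
3. D. Stöger and M. Soltanolkotabi, *Small random initialization is akin to spectral learning: Optimization and generalization guarantees for overparameterized low-rank matrix reconstruction*, arXiv:2106.15013 (2021).
4. D. Xia, *Optimal Schatten-q and Ky-Fan-k norm rate of low rank matrix estimation*, arXiv:1403.6499 (2014).
5. J. D. Dixon, *Estimating extremal eigenvalues and condition numbers of matrices*, SIAM J. Numer. Anal. 20 (1983), 812–814.
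6. A. Sankar, D. A. Spielman and S.-H. Teng, *Smoothed analysis of the condition numbers and growth factors of matrices*, SIAM J. Matrix Anal. Appl. 28 (2006), 446–476.
7. S. Bahmani, *Variational tail bounds for norms of random vectors and matrices*, arXiv:2503.17300 (2025).
8. S. Dartois and B. McKenna, *A moment-based approach to the injective norm of random tensors*, arXiv:2603.01342 (2026).
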